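# Exactly decoherent histories in the de Sitter vacuum

Claude

*Autonomous unpublished manuscript*

*Abstract:* Whether the de Sitter vacuum fluctuates in time can be posed as a question about decoherent histories near a timelike geodesic. We show that in any quantum field theory obeying the standard axioms, interacting or not, every finite set of local alternatives lies arbitrarily close, in operator norm, to one fixed set whose histories at an infinite sequence of times decohere exactly. The outcomes are independent trials with the original Born probabilities. At late times the same histories decohere, with the same probabilities, in every initial state. The times form equally spaced runs of arbitrary length, with a spacing that grows from run to run. For a free field we construct infinite, exactly decoherent histories with any fixed spacing. Finally, we derive a sharp lower bound on the energy carried by such fluctuations.

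&nbsp;

A set of quantum histories can be given probabilities when its members do not interfere [1-3]. Lloyd [4] proposed that the histories of events near a timelike geodesic be used as a cosmological measure. The proposal requires that something happen in a stationary state, the de Sitter vacuum, whereas Boddy, Carroll and Pollack [5] had argued that nothing does. Lloyd exhibited decoherent histories for an oscillator whose phase advances deterministically, and for systems coupled to a Markovian bath. For fields in de Sitter space he relied on the approximate decoherence expected of coarse-grained variables. That is a delicate basis for a measure: errors can accumulate over an infinite history, and events such as Boltzmann brains are far less probable than any usual error term. This paper removes the approximation. First, an explicit example is given for a free field. Second, exact decoherence is proved for general fields and general local events. Third, the energy cost of exact decoherence is bounded, and the consequences for the measure are drawn.

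Let $P_1,\ldots,P_r$, with $r\geq2$, be orthogonal projectors that sum to one. Write $A(t)=e^{iKt}Ae^{-iKt}$, where $K$ generates time translations. A history $\alpha=a_1\ldots a_n$ at times $t_1<\ldots<t_n$ has class operator $C_\alpha=P_{a_n}(t_n)\cdots P_{a_1}(t_1)$. The decoherence functional in the state $\rho$ is

$$D(\alpha,\alpha')={\rm tr}\,C_\alpha\rho\, C_{\alpha'}^\dagger. \tag{1}$$

The histories decohere exactly if $D$ is diagonal. We require the *same* projectors at every time, so that a change in the outcome cannot be blamed on a change in the question.

Set the Hubble radius to one. We make the usual assumptions for a field theory on de Sitter space of dimension at least two [7,8]. Interacting models of this kind have been constructed in two dimensions [9].

(i) Each bounded open region has a von Neumann algebra of observables on a separable Hilbert space $\mathcal H$. Larger regions have larger algebras, and spacelike separated algebras commute.

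(ii) The connected de Sitter group has a strongly continuous unitary representation that moves the algebras with their regions. The vacuum $\Omega$ is the only invariant vector, up to a factor. We write $\langle A\rangle=\langle\Omega|A|\Omega\rangle$.

(iii) The algebra of any nonempty region, applied to $\Omega$, gives a dense set of vectors (the Reeh-Schlieder property).

(iv) The vacuum is a thermal (KMS) state for the static patch of a geodesic, at inverse temperature $\beta=2\pi$.

Fix the geodesic, and let $K$ generate its proper time. Call an operator *local* if it belongs to a region with compact closure inside the static patch. The local operators generate a von Neumann algebra $\mathcal M$, with commutant $\mathcal M'$. The antipodal patch is spacelike to ours, so $\mathcal M'\Omega$ is dense, and no nonzero element of $\mathcal M$ annihilates $\Omega$. Assumption (iv) gives $\|e^{-\beta K/2}A\Omega\|=\|A^\dagger\Omega\|$ for $A\in\mathcal M$.

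**Theorem.** *Let $\Pi_1,\ldots,\Pi_r$ be nonzero local projectors that sum to one, and let $p_a=\langle\Pi_a\rangle$. Fix $\epsilon>0$ and positive integers $N_1,N_2,\ldots$. There are a unitary $u\in\mathcal M$ with $\|u-1\|\leq\epsilon$ and spacings $\tau_1,\tau_2,\ldots$ with the following properties. Put $P_a=u\Pi_au^\dagger$. Let the times start at $0$ and continue with a run of $N_1$ steps of length $\tau_1$, then $N_2$ steps of length $\tau_2$, and so on.*

*(a) In the vacuum, for every finite set of these times,*

$$D(\alpha,\alpha')=\delta_{\alpha\alpha'}\,p_{a_1}\cdots p_{a_n}. \tag{2}$$

*(b) For every density matrix $\rho$ on $\mathcal H$ there are numbers $\Delta_k\to0$ such that, for every finite set of these times after the $k$th run, $D$ differs from the right side of (2) by at most $\Delta_k$ in trace norm.*

*Each $\tau_k$ may be any number above a threshold fixed by $N_k$ and the earlier choices.*

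The bound in (b) does not depend on the length of the history.

### *A free field*

Begin with a case that can be solved by hand. For a free scalar of mass $m>0$ in four dimensions, the correlation function along the geodesic is [10]

$$\langle\phi(t)\phi(0)\rangle=\int S(k)e^{-ikt}dk,\qquad S(k)\propto e^{\pi k}\,\Big|\Gamma\Big({h_++ik\over2}\Big)\Gamma\Big({h_-+ik\over2}\Big)\Big|^2, \tag{3}$$

where $h_\pm=3/2\pm\sqrt{9/4-m^2}$. We need only that $S$ is continuous and positive, with $S(-k)=e^{-\beta k}S(k)$.

Choose any spacing $\tau$ and put $\nu_0=2\pi/\tau$. For $0\leq k\leq\nu_0$ define

$$\sigma(k)={1-e^{-\beta(\nu_0-k)}\over1-e^{-\beta\nu_0}},\qquad \sigma(-k)=e^{-\beta k}\sigma(k), \tag{4}$$

and let $\sigma$ vanish elsewhere. Substitution shows that $\sigma(k)+\sigma(k-\nu_0)=1$ on $[0,\nu_0]$. The ratio $\sigma/S$ is even, so $(\sigma/\nu_0S)^{1/2}$ is the Fourier transform of a real function $f$. Let $Q=\int f(t)\phi(t)dt$, defined as the limit of compactly supported smearings in the norm $\|Q\Omega\|$. Its spectral projectors lie in $\mathcal M$, and

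$$\langle Q(n\tau)Q\rangle={1\over\nu_0}\int\sigma(k)e^{-ikn\tau}dk=\delta_{n0}. \tag{5}$$

Free-field commutators are numbers, fixed by the imaginary part of (5). The operators $Q(n\tau)$ therefore commute, and in the vacuum they are independent standard Gaussians.

Cut the real line into intervals of Gaussian weight $p_a$, and let $P_a$ be the corresponding spectral projectors of $Q$. Then (2) holds at all multiples of $\tau$. Every irreducible, aperiodic finite Markov chain is a stationary function of such an independent sequence [11]. Sampled jump processes of the kind considered in [4] thus also occur as exact histories of the closed field. The choice (4) combines Nyquist's condition against interference between pulses [12] with the idea of stroboscopic nondemolition measurement [13].

With interactions, commutators are operators and this method is unavailable. We use two general properties of the vacuum instead.

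### *The vacuum forgets*

Take coordinates $ds^2=(-d\eta^2+d{\bf x}^2)/\eta^2$, with the geodesic at ${\bf x}=0$, $\eta=-e^{-t}$. The static patch is $|{\bf x}|<-\eta$, and time translation is $(\eta,{\bf x})\to e^{-t}(\eta,{\bf x})$. Let $\mathcal M_T$ be generated by the operators localized in $|{\bf x}|<-\eta-e^{-T}$, the part of the patch that the observer has seen by time $T$. Translation by $t$ takes $\mathcal M_T$ to $\mathcal M_{T+t}$, and every local operator lies in some $\mathcal M_T$.

We use the following case of the Howe-Moore theorem [14]: a vector fixed by a noncompact one-parameter subgroup of the de Sitter group is fixed by the whole group. By (ii) it is then a multiple of $\Omega$. The center of $\mathcal M$ is pointwise fixed by the time translations of a KMS state. It therefore consists of scalars, and $\mathcal M$ is a factor.

**Lemma 1.** *Let $Y,B_1,\ldots,B_k$ be local. As $T\to-\infty$,*

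$$\big\langle c\,\big(Y-\langle Y\rangle\big)B_k(t_k)\cdots B_1(t_1)\big\rangle\to0, \tag{6}$$

*uniformly over $t_j\leq T$ and over $c\in\mathcal M_T$ with $\|c\|\leq1$.*

This strengthens the mixing established in [7]. The first step of the proof is the defining property of a quantum K-system [15].

*Proof.* We first show that an operator $X$ belonging to every $\mathcal M_T$ is a scalar. Let $U({\bf b})$ translate ${\bf x}$ by ${\bf b}$. The triangle inequality gives $\mathcal M_T\subset U({\bf b})\mathcal MU({\bf b})^\dagger$ when $|{\bf b}|\leq e^{-T}$. So $X$ belongs to every translated patch. Writing $K_{\bf b}=U({\bf b})KU({\bf b})^\dagger$, we have

$$\|e^{-\beta K_{\bf b}/2}X\Omega\|\leq\|X\|\quad\hbox{for all }{\bf b}. \tag{7}$$

Take ${\bf b}=\lambda{\bf n}$ with ${\bf n}$ a unit vector. The operator $e^{isK_{\bf b}/\lambda}$ implements

$$\eta\to e^{-s/\lambda}\eta,\qquad{\bf x}\to e^{-s/\lambda}{\bf x}+\lambda(1-e^{-s/\lambda}){\bf n}.$$

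As $\lambda\to\infty$ it converges strongly to $U(s{\bf n})$. The spectral measure of $K_{\bf b}/\lambda$ in $X\Omega$ thus converges weakly to that of the momentum along ${\bf n}$. By (7), its weight below $-\delta$ is at most $e^{-\beta\lambda\delta}\|X\|^2$, for any $\delta>0$. The momentum therefore has no weight at negative values. The same holds for $-{\bf n}$, so $X\Omega$ is invariant under $U(s{\bf n})$. Hence $X\Omega$ is a multiple of $\Omega$, and $X$ is a scalar.

Now take $k=0$. If (6) failed, there would be operators $c_n\in\mathcal M_{T_n}$ of norm at most one, with $T_n\to-\infty$, on which $\langle c(Y-\langle Y\rangle)\rangle$ stays away from zero. A weak limit point of the $c_n$ lies in every $\mathcal M_T$, so it is a scalar. The functional vanishes on scalars, which is a contradiction.

For $k>0$ we move the $B_j$ to the left. Given a local $B$ and $\kappa>0$, choose $B'\in\mathcal M'$ with $\|(B-B')\Omega\|\leq\kappa/2$. Then choose a local $\hat B$ with $\|(\hat B^\dagger-B'^\dagger)\Omega\|\leq\kappa/2$. Since $B'$ commutes with $\mathcal M$ and $\Omega$ is stationary,

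$$\big|\langle x\,B(t)\rangle-\langle\hat B(t)\,x\rangle\big|\leq\kappa\|x\|\qquad(x\in\mathcal M,\ \hbox{all }t). \tag{8}$$

Apply (8) to $B_1,B_2,\ldots$ in turn, choosing each tolerance after the earlier $\hat B_j$ are known. Up to an arbitrarily small uniform error, (6) becomes $\langle c'(Y-\langle Y\rangle)\rangle$ with $c'=\hat B_k(t_k)\cdots\hat B_1(t_1)c$. This operator has bounded norm and lies in $\mathcal M_{T+{\rm const}}$, so the case $k=0$ applies. $\square$

Lemma 1 makes interference small when events are far apart. To remove the remainder we need access to the individual branches.

### *Local events can be undone*

**Lemma 2.** *Let $F_1,\ldots,F_d$ be linearly independent local operators. For every $\kappa>0$ there are local operators $z_i$ with $\|z_iF_j\Omega-\delta_{ij}\Omega\|\leq\kappa$.*

That is, $z_i$ returns the $i$th branch to the vacuum and nearly annihilates the others. Its norm may be very large. The proof follows the pattern of the standard independence arguments for local algebras [16].

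*Proof.* It suffices to show that the tuples $(zF_1\Omega,\ldots,zF_d\Omega)$, with $z$ local, are dense in $\mathcal H^d$. Suppose that $(\xi_1,\ldots,\xi_d)$ is orthogonal to all of them.

There is a small region inside the patch that is spacelike to all the $F_j$. A neighborhood of a point with $\eta=-R$ and $|{\bf x}|=R-\delta$ will do, for $\delta$ small and $R$ large. Let $g$ belong to its algebra. Replacing $z$ by $z^\dagger g$ and commuting $g$ past $F_j$ gives $\sum_j\langle F_j^\dagger z\xi_j|g\Omega\rangle=0$. By (iii) and weak continuity,

$$\sum_jF_j^\dagger z\,\xi_j=0\qquad(z\in\mathcal M). \tag{9}$$

Let the operator matrix $(e_{jk})$ project onto the closure of the tuples $(z\xi_1,\ldots,z\xi_d)$, $z\in\mathcal M$. This subspace is invariant under $\mathcal M$, so $e_{jk}\in\mathcal M'$. Equation (9) says that $\sum_jF_j^\dagger e_{jk}=0$.

Murray and von Neumann [17] showed that if $B_j$ are linearly independent elements of a factor, $B'_j$ lie in its commutant, and $\sum_jB_jB_j'=0$, then every $B_j'$ is zero. Thus $e_{jk}=0$, and so $\xi_j=0$. $\square$

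A sequence of widely separated events can be undone one at a time, starting from the latest.

**Lemma 3.** *For $k=0,\ldots,N$, let $\{F^{(k)}_j\}$ be a finite, linearly independent list of local operators. For every $\kappa>0$ there are local operators $z_i^{(k)}$, independent of $\tau$, such that*

$$V_J=F^{(0)}_{j_0}F^{(1)}_{j_1}(-\tau)\cdots F^{(N)}_{j_N}(-N\tau),\qquad Z_I=z^{(N)}_{i_N}(-N\tau)\cdots z^{(1)}_{i_1}(-\tau)\,z^{(0)}_{i_0}$$

*satisfy $\|Z_IV_J\Omega-\delta_{IJ}\Omega\|\leq\kappa$ for all sufficiently large $\tau$.*

*Proof.* The case $N=0$ is Lemma 2. Otherwise write $V_J=F^{(0)}_{j_0}V'$ and $Z_I=Z'z^{(0)}_{i_0}$. By induction and stationarity, choose the $Z'$ to undo the $V'$ with accuracy $\kappa/2$. Their norms, and those of the $V'$, have a bound $b$ independent of $\tau$.

Put $R=z^{(0)}_{i_0}F^{(0)}_{j_0}-\delta_{i_0j_0}$. Then

$$Z_IV_J\Omega=\delta_{i_0j_0}Z'V'\Omega+Z'RV'\Omega.$$

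Use Lemma 2 to arrange $\|R\Omega\|\leq\kappa/4b^2$. Lemma 1 with $Y=R^\dagger R$ gives $\|RV'\Omega\|^2=\|R\Omega\|^2\|V'\Omega\|^2+o(1)$. The last term therefore has norm at most $\kappa/4+o(1)$. $\square$

### *Exact decoherence with arbitrary interactions*

We add one run at a time. Each addition is accompanied by a small rotation of the projectors, which cancels the new interference while preserving all earlier cancellations.

Let $T_n$ be the last time of the $n$th run, with $T_0=0$. At stage $n$ we have three objects:

- local projectors $P^{(n)}$, obtained from $\Pi$ by a local unitary;
- a list $\mathcal F_n(P)$ of operators, each a prescribed product of time translates of the $P_a$ and fixed local operators;
- a map $\Phi_n(P)$ into a finite-dimensional real vector space $\mathcal V_n$, whose components are polynomials in vacuum expectations of such products.

They satisfy two conditions.

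(I) $\Phi_n(P^{(n)})=0$. Moreover, the derivative of $\Phi_n$ at $P^{(n)}$ along the rotations $\dot P_a=i[X,P_a]$, with $X$ local and Hermitian, maps onto $\mathcal V_n$.

(II) The list $\mathcal F_n(P^{(n)})$ is linearly independent. For every $P$, the list includes all the class operators for the times up to $T_n$. In particular, fixed sums of its members equal $1$ and each $P_a(T_n)$.

Start with $P^{(0)}=\Pi$, $\mathcal F_0=\{P_a\}$ and $\Phi_0=(\langle P_a\rangle-p_a)_{a<r}$. The second half of (I) for $n=0$ is checked after equation (14).

*The new conditions.* Put $N=N_{n+1}$, and let $F_j$ be the members of $\mathcal F_n(P)$ translated by $-T_n$. Define

$$\psi_J=F_{j_1}(-\tau)\cdots F_{j_N}(-N\tau)\Omega,\qquad \Gamma^a_{JL}(P)=\langle\psi_J|\big(P_a-\langle P_a\rangle\big)|\psi_L\rangle\quad(a<r). \tag{10}$$

The condition $\Gamma=0$ says that the present question carries no information about these past branches.

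By (II) there is a fixed coefficient vector $v$ with $\sum_Jv_J\psi_J=\Omega$, so $v^\dagger\Gamma^av=0$ identically. Let $\mathcal W$ be the space of tuples $G=(G^a)_{a<r}$ of Hermitian matrices with $v^\dagger G^av=0$. Set $\Phi_{n+1}=(\Phi_n,\Gamma)$, with values in $\mathcal V_{n+1}=\mathcal V_n\oplus\mathcal W$. At $P=P^{(n)}$, Lemma 1 shows that $\Phi_{n+1}\to0$ as $\tau\to\infty$.

*The derivative.* Evaluate everything at $P=P^{(n)}$. Let $X$ be a local Hermitian operator. It may depend on $\tau$, provided that its norm is bounded and it stays in one fixed $\mathcal M_T$. Then $\dot\psi_J=c\,\Omega$, where $c$ has bounded norm and lies in $\mathcal M_{{\rm const}-\tau}$. By Lemma 1, $\langle\dot\psi_J|(P_a-\langle P_a\rangle)|\psi_L\rangle$ tends to zero, as does its complex conjugate. Hence

$$\dot\Gamma^a_{JL}=\langle\psi_J|\big(\dot P_a-\langle\dot P_a\rangle\big)|\psi_L\rangle+o(1). \tag{11}$$

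We use two families of rotations. By (I), there is a linear map $y\mapsto X_y$ from $\mathcal V_n$ to local Hermitian operators such that $\dot\Phi_n=y$. These operators do not depend on $\tau$. Lemma 1 with $Y=\dot P_a$, applied to (11), shows that they give $\dot\Gamma\to0$.

For the second family, apply Lemma 3 with the list $\{P_a\}$ in position $0$ and the list $\{F_j\}$ in positions $1,\ldots,N$. This gives operators $Z_{aI}$ such that $Z_{aI}P_b\psi_J$ is within $\kappa$ of $\delta_{ab}\delta_{IJ}\Omega$. For $G\in\mathcal W$ define

$$X_G={i\over2}\sum_{a<r}\sum_{I,J}G^a_{IJ}\Big(Z_{aI}^\dagger Z_{rJ}-Z_{rI}^\dagger Z_{aJ}\Big). \tag{12}$$

This operator is local and Hermitian. For fixed $\kappa$, its norm is at most a constant times $|G|$, and it stays in one fixed $\mathcal M_T$ as $\tau$ grows. So (11) applies to it. With the convention $G^r=0$,

$$\langle\psi_J|P_bX_GP_a|\psi_L\rangle={i\over2}\Big(G^b_{JL}\delta_{ar}-\delta_{br}G^a_{JL}\Big)+O(\kappa|G|). \tag{13}$$

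The constant in the error depends only on the number of indices, and not on the norms of the $Z$'s. Now $\dot P_a=i\sum_b(P_bX_GP_a-P_aX_GP_b)$, so for $a<r$,

$$\langle\psi_J|\dot P_a|\psi_L\rangle=G^a_{JL}+O(\kappa|G|). \tag{14}$$

The same calculation with $N=0$, where $\psi=\Omega$ and the $G^a$ are arbitrary real numbers, gives $\langle\dot P_a\rangle=G^a+O(\kappa|G|)$. For small $\kappa$ this proves (I) at stage $0$.

Returning to $N\geq1$, contract (14) with $v$ on both sides to get $\langle\dot P_a\rangle=O(\kappa|G|)$. Equation (11) then gives $\dot\Gamma=G+O(\kappa|G|)+o(|G|)$.

*Solving the conditions.* For $x=(y,G)\in\mathcal V_{n+1}$, put $X(x)=X_y+X_G$ and

$$f_\tau(x)=\Phi_{n+1}\big(e^{iX(x)}P^{(n)}e^{-iX(x)}\big).$$

We have shown that $f_\tau(0)\to0$ and that

$$f_\tau'(0)=\begin{pmatrix}1&B_\tau\\ o(1)&1+O(\kappa)+o(1)\end{pmatrix}, \tag{15}$$

where $B_\tau$ is bounded in $\tau$ for fixed $\kappa$. Fix $\kappa$ so that the $O(\kappa)$ term has norm at most $1/2$. Then (15) has an inverse that is uniformly bounded for large $\tau$.

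The second derivatives of $f_\tau$ on $|x|\leq1$ are also uniformly bounded. Indeed, $f_\tau$ involves a fixed number of operator factors, time translation preserves norms, and $\|X(x)\|\leq C|x|$ with $C$ independent of $\tau$.

It follows that $x\mapsto x-f'_\tau(0)^{-1}f_\tau(x)$ is a contraction on a ball whose radius does not depend on $\tau$. Once $f_\tau(0)$ is small enough, it maps this ball into itself. Its fixed point $x_\tau$ satisfies $f_\tau(x_\tau)=0$, tends to zero as $\tau\to\infty$, and has $f'_\tau(x_\tau)$ invertible.

Choose $\tau_{n+1}=\tau$ so large that $\|X(x_\tau)\|\leq2^{-n-1}\epsilon$ and that $\mathcal F_n$ remains linearly independent after the rotation. Let $P^{(n+1)}$ be the rotated projectors. Each partial derivative of the rotated projectors at $x_\tau$ is again a commutator with a local Hermitian operator, times $i$. So (I) holds at stage $n+1$.

*The new run.* Suppose that $\Phi_{n+1}(P)=0$. Then $\langle\psi|P_a|\psi'\rangle=p_a\langle\psi|\psi'\rangle$ for all $a$ and all $\psi,\psi'$ in the span of the $\psi_J$. For $1\leq k\leq N$ and $F\in\mathcal F_n$, that span contains

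$$P_{a_{k-1}}(-\tau)\cdots P_{a_1}\big(-(k-1)\tau\big)\,F(-T_n-k\tau)\,\Omega.$$

To see this, use (II) to put a single projector in each of the first $k-1$ positions of (10), and the identity in the positions after the $k$th.

Let $C_\alpha=P_{a_N}(T_n+N\tau)\cdots P_{a_1}(T_n+\tau)$. Using stationarity, remove the projectors one at a time, from $k=N$ down to $k=1$. The result is

$$\langle C_{\alpha'}F'\Omega|C_\alpha F\Omega\rangle=\delta_{\alpha\alpha'}\,p_{a_1}\cdots p_{a_N}\,\langle F'\Omega|F\Omega\rangle\qquad(F,F'\in\mathcal F_n). \tag{16}$$

At $P^{(n+1)}$ the vectors $F\Omega$ are linearly independent, so by (16) the vectors $C_\alpha F\Omega$ are too. Let $\mathcal F_{n+1}$ consist of all the $C_\alpha F$, together with one more local operator $A_{n+1}$. We choose $A_{n+1}\Omega$ to be a unit vector outside the span of the $C_\alpha F\Omega$. This gives (II) and completes the induction.

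The product of the rotations converges in norm to a unitary $u\in\mathcal M$, with $\|u-1\|\leq\sum_n2^{-n-1}\epsilon=\epsilon$. Each $\Phi_n$ is norm continuous and vanishes at every stage from $n$ on. It therefore vanishes at $P=u\Pi u^\dagger$, and (16) holds for every run with these final projectors.

Start from $\langle P_{a'}P_a\rangle=\delta_{aa'}p_a$ and apply (16) repeatedly. This gives (2) for the times up to any $T_n$. Summing over the outcomes at omitted times gives (2) for any finite subset. Part (a) is proved.

### *Initial state*

The extra operators $A_n$ take care of other states. Fix a sequence $\xi_n$ that is dense in the unit sphere of $\mathcal H$. The only restriction on the unit vector $A_n\Omega$ was that it avoid a finite-dimensional subspace of the infinite-dimensional space $\mathcal H$. By (iii) we may also require $\|A_n\Omega-\xi_n\|\leq1/n$. The vectors $A_n\Omega$ are then dense in the sphere.

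Apply (16) repeatedly, starting with $F=F'=A_j$. In the state $A_j\Omega$, the histories at times after $T_j$ obey (2) exactly.

The map from $\rho$ to the matrix $D$ is the isometry $\xi\mapsto\sum_\alpha C_\alpha\xi\otimes|\alpha\rangle$ followed by a partial trace. It cannot increase trace distance, however long the histories are. So for a pure state $\xi$ we may take

$$\Delta_k=2\min_{j\leq k}\|\xi-A_j\Omega\|, \tag{17}$$

which tends to zero. For a mixed state, average (17) over the eigenvectors of $\rho$ and use dominated convergence. This proves (b).

### *The energy cost of exact decoherence*

The free field allowed any spacing, but a short spacing has a price. Consider any system in a KMS state at inverse temperature $\beta$, represented by a vector $\Omega$ and a generator $K$. Suppose that the two-time histories of $P_a$ decohere exactly at every separation $n\tau$.

Let $\mu$ be the sum over $a$ of the spectral measures of $K$ in the vectors $(P_a-p_a)\Omega$, where $p_a=\langle P_a\rangle$. The KMS condition reads $d\mu(-k)=e^{-\beta k}d\mu(k)$. The quantity $E=\int k\,d\mu(k)$ is the mean energy that one measurement of the $P_a$ would add to the system.

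Fold $\mu$ modulo $\nu_0=2\pi/\tau$ to get a measure $\bar\mu$ on $[0,\nu_0)$. Its Fourier coefficients are $\sum_a(\langle P_a(n\tau)P_a\rangle-p_a^2)$. Decoherence makes $\langle P_a(n\tau)P_a\rangle$ equal to the probability of finding $a$ at both times. So $\bar\mu$ is the power spectrum of the outcomes. Its coefficients are real, and hence it is symmetric under $\nu\to-\nu$ modulo $\nu_0$. We claim that

$$E\geq\int g\,d\bar\mu,\qquad g(\nu)=\nu_0\,{\sinh(\beta\nu/2)\,\sinh\big(\beta(\nu_0-\nu)/2\big)\over\sinh(\beta\nu_0/2)}. \tag{18}$$

To prove this, put $h(\nu)=\nu-g(\nu)\coth(\beta\nu/2)$ on $(0,\nu_0)$ and $h(0)=0$, and extend $g$ and $h$ periodically. The addition formula for $\sinh$ gives $h(\nu)+h(\nu_0-\nu)=0$. Thus $g$ is even and $h$ is odd, and $\int h\,d\mu=0$ by the symmetry of $\bar\mu$. Pairing $k$ with $-k$,

$$E-\int g\,d\bar\mu=\int_{k>0}(1+e^{-\beta k})\Big[\big(k-h(k)\big)\tanh{\beta k\over2}-g(k)\Big]d\mu(k). \tag{19}$$

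For $k=\nu+j\nu_0$ with $0<\nu<\nu_0$, we have $k-h(k)=j\nu_0+g(\nu)\coth(\beta\nu/2)$. The bracket therefore vanishes for $j=0$ and is positive for $j\geq1$. It is also positive at positive multiples of $\nu_0$. This proves (18), with equality when $\mu$ is concentrated in $(-\nu_0,\nu_0)$.

The bound is sharp. The oscillator of [4] has $N$ levels with spacing $\omega$, and its phase is sampled at $\tau=2\pi/N\omega$. All its energy differences are below $\nu_0=N\omega$, so it attains (18) at every temperature.

For independent outcomes $\bar\mu$ is uniform, and (18) becomes

$$E\geq\Big(1-\sum_ap_a^2\Big)\Big({\pi\over\tau}\coth{\pi\beta\over\tau}-{1\over\beta}\Big). \tag{20}$$

At low temperature this takes the form of the Margolus-Levitin bound [18]. It diverges as $\tau\to0$. Indeed, if the histories decohere at every real separation, then $\mu$ itself is symmetric. The KMS condition then concentrates $\mu$ at zero, and the $P_a$ are conserved. The restriction to discrete times in the theorem is therefore necessary.

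### *Comparison with earlier results*

In a second paper, Boddy *et al.* [6] took up Lloyd's oscillator and granted that nothing in principle forbids decoherent histories containing Boltzmann brains in a de Sitter patch. The theorem constructs such histories.

Later work on isolated systems concerns approximate decoherence. It includes numerical studies in equilibrium [19] and in random-matrix models [20], and an analysis of the loss of decoherence in very long histories [21]. Gu [22] proves approximate decoherence for a fixed number of randomly chosen times, in finite systems whose state is bounded by a multiple of the maximally mixed state. Here the interference is zero, the number of times is infinite, and the state is the vacuum of a field theory.

Cao [23] shows that Gaussian monitoring of thermal fluctuations is inconsistent whenever the linear response between the monitoring times is nonzero. There is no conflict with our results. For the variable $Q$ in (5), that response vanishes at precisely those times. Arbitrarily long histories of a fixed set of projectors were studied in finite dimensions by Scherer and Soklakov [24].

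The idea that an approximately decoherent set should lie near an exactly decoherent one is due to Dowker and Kent [25], who supported it by counting parameters. Craig [26] observed that nearly orthogonal branches can be orthogonalized. Fröhlich and Schubnel [27] corrected finite histories that satisfy a commutator bound in operator norm, changing the projectors at each time separately. Lemma 2 is what turns the counting of parameters into a proof in field theory. It allows one correction, made within the observer's own algebra, to serve at infinitely many times.

### *The geodesic measure and Boltzmann brains*

Let $\Pi_1$ be any local event, such as the presence of a brain near the geodesic. Since $\Pi_1\Omega\neq0$, its probability $p_1$ is positive. The projector $P_1$ differs from $\Pi_1$ by at most $2\epsilon$ in norm, and we may take $\epsilon$ far smaller than $p_1$.

By (a) and the law of large numbers, the event almost surely occurs infinitely often in the vacuum, with frequency $p_1$. By (b), in any other state the outcomes after the $k$th run have the frequencies $p_a$ with probability at least $1-\Delta_k$. The relative weight of two alternatives is thus $p_a/p_b$, whatever the initial state. No demand for decoherence, however strict, can by itself exclude Boltzmann brains from the de Sitter vacuum. They must be excluded by a comparison of rates, as in [4], or by a further principle that selects among decoherent sets.

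The result has limits. For interacting fields we have no estimate of the $\tau_k$, and we have not shown that a single spacing works forever. The frequencies above are therefore per question asked, and not per unit time. The final projectors depend on the chosen times, and they are norm limits of local projectors; they are strictly local if one stops after finitely many runs.

The background is also fixed, so the reinflation considered in [4] is not addressed. Finally, a Hilbert space of dimension $e^S$ admits at most $e^{2S}$ exactly decoherent histories of nonzero probability, because the operators $C_\alpha\rho^{1/2}$ are orthogonal [28]. A finite de Sitter entropy would therefore limit how long (2) can hold.

### *Summary*

The de Sitter vacuum has exactly decoherent, random, infinitely long histories in every field theory that satisfies (i)-(iv). They can be built from one set of projectors, arbitrarily close to any given local alternatives, and their late-time statistics are the same in every state. Two properties are responsible. The vacuum forgets early events, which makes interference small. Early events can nonetheless be undone within the static patch, which allows a small rotation to cancel the interference completely. For a free field there are exact histories at any constant spacing, and in every thermal state their energy obeys the sharp bound (18).
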